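\documentclass[leqno,letterpaper]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\qed{\hfill$\Box$\medskip}
\newenvironment{proof}{\noindent{\bf Proof.}}{\qed}
\def\R{{\mathbb R}}
\def\HH{{\cal H}}

\title{A short proof of the Solymosi--T\'oth bound on distinct
distances in homogeneous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Solymosi and T\'oth proved that every homogeneous set of $n$ points in
$\R^d$ has a point with $\Omega(n^{2d/(d^2+1)}/\log^{c(d)}n)$ distinct
distances to the others. We give a short proof, with a smaller $c(d)$,
that uses only volume comparison and double counting. In three
dimensions, one further step improves their special bound from
$\Omega(n^{.6091})$ to $\Omega(n^{.6101})$.
\end{abstract}

\section{Introduction\label{sec:intro}}

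How few distinct distances can $n$ points in $\R^d$ determine?
Erd\H os~\cite{E} raised this question in 1946. He observed that the
integer grid determines $O(n^{2/d})$ distances, and only
$O(n/\sqrt{\log n})$ in the plane. Guth and Katz~\cite{GK} proved the
lower bound $\Omega(n/\log n)$ for $d=2$. Recently Tidor, Yu, and
Zakharov~\cite{TYZ} obtained $n^{2/3-o(1)}$ for $d=3$, and a preprint of
OpenAI~\cite{O1} gives $\Omega(n^{2/d})$ for all $d\geq 3$.

These theorems count the distances between all pairs of points. The
{\em pinned} problem asks for many distances from a single point, and
lower bounds for all pairs do not directly give this. In the plane, the
pinned bound $\Omega(n^{6/7})$ of Solymosi and T\'oth~\cite{ST01} was
raised to $\Omega(n^{.8641})$ by Katz and Tardos~\cite{KT}, and to
$n^{1-\varepsilon}$ in another preprint of OpenAI~\cite{O2}. In
three-space, Aronov et al.~\cite{APST} proved the pinned bound
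$\Omega(n^{.546})$.

We study the pinned problem for sets that are spread as evenly as the
grid. A set of $n$ points in $\R^d$ is {\em homogeneous} if it lies in
a cube of volume $n$ and has at most $K$ points in each unit cube, for
a fixed constant $K$. Throughout, implied constants depend only on $d$
and $K$, and logarithms have base~$2$. Iosevich~\cite{I} considered
distances in such sets, and Solymosi and Vu~\cite{SV} showed that there
are $\Omega(n^{2/d-1/d^2})$ of them. Solymosi and T\'oth~\cite{ST} then
proved the pinned bound
$\Omega(n^{2d/(d^2+1)}\log^{-(d^2-1)/(d^2+1)}n)$. We give a new proof of
their theorem. Since $(d-1)^2\leq d^2-1$, the following statement
contains it.

\begin{theorem}\label{thm:main}
Let $d\geq 1$. Every homogeneous set of $n\geq 2$ points in $\R^d$
contains a point whose distances to the other points take
$$\Omega\left(n^{\frac{2d}{d^2+1}}\log^{-\frac{(d-1)^2}{d^2+1}}n\right)$$
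distinct values.
\end{theorem}

For $d=3$, where this exponent is $3/5$, they also proved the bound
$\Omega(n^{53/87})$. Our method gives slightly more, as
$53/87=636/1044$.

\begin{theorem}\label{thm:3D}
Every homogeneous set of $n\geq 2$ points in $\R^3$ contains a point
whose distances to the other points take
$$\Omega\left(n^{\frac{637}{1044}}\big/\sqrt{\log n}\right)
=\Omega(n^{.6101})$$
distinct values.
\end{theorem}

As in~\cite{ST}, we count isosceles triangles with a short base by
means of their bisector hyperplanes. The hard part of~\cite{ST} is a
bound on the number of $k$-flats containing many points. It is proved
by induction on $k$, from a bound of Solymosi and Vu for lines and a
theorem of Beck~\cite{B}. The flats are split into three classes, and
the last class requires a hierarchy of cubes sorted by three further
parameters. \L aba and Solymosi~\cite{LS} gave a related argument for
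surfaces in $\R^3$, which attaches a scale to each incidence.

We replace all of this by one observation, Lemma~\ref{lem:box}: the
Voronoi cell of a point contains a box whose sides are proportional to
the distances to its nearest affinely independent neighbors. For a
lattice these distances are the successive minima, and the argument is
adapted from the classical proof of Minkowski's second theorem for the
Euclidean ball (see~\cite[Chapter~1]{MG}). The point is that no lattice
structure is needed. We do not reprove the sharp bound of~\cite{ST} on
rich flats, because the distance problem does not require it. None of
the results cited above is used in the proofs.

Section~\ref{sec:inc} contains this observation and its consequence for
hyperplanes. Theorem~\ref{thm:main} follows in Section~\ref{sec:proof}.
Section~\ref{sec:3D} is needed only for Theorem~\ref{thm:3D}.

\section{Voronoi cells and hyperplanes in homogeneous sets\label{sec:inc}}

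We may assume that $n$ is large, and that $d\geq 2$, since on a line
the leftmost point has $n-1$ distances. From the given homogeneous set,
take a maximal subset $P$ with all mutual distances at least $1$. The
unit balls around the points of $P$ cover the given set, and each
contains $O(1)$ of its points. So, with $L=\sqrt d\,n^{1/d}$, the
diameter of $P$ is at most $L$ and
$$|P|=\Theta(n)=\Theta(L^d).$$
We work with $P$ from now on. The open balls of radius $1/2$ around its
points are disjoint, so comparing volumes gives, for $r\geq 1$:
\begin{itemize}
\item[(A)] a ball of radius $r$ in a $k$-flat ($k$-dimensional affine
subspace) contains $O(r^k)$ points of $P$;
\item[(B)] $O(rL^{d-1})$ points of $P$ lie within distance $r$ of any
given hyperplane.
\end{itemize}

\begin{lemma}\label{lem:box}
Let $X$ be a finite set of diameter at most $L$ that spans a $k$-flat
$F$, where $1\leq k\leq d$. For $c\in X$, choose $x_1,\ldots,x_k$ in
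turn, letting $x_i$ be a point of $X$ nearest to $c$ among those outside
the flat spanned by $c,x_1,\ldots,x_{i-1}$. Put
$w(c)=\prod_{i=1}^k|x_i-c|$. Then
$$\sum_{c\in X}w(c)=O(L^k).$$
\end{lemma}

\begin{proof}
Fix $c$ and put $\lambda_i=|x_i-c|$, so that
$\lambda_1\leq\cdots\leq\lambda_k\leq L$. Take orthonormal coordinates
in $F$ with origin $c$ such that, for each $i$, the first $i$ axes span
the same subspace as $x_1,\ldots,x_i$. Consider the box
$$B_c=\left\{z\in F:\ |z_i|<\frac{\lambda_i}{2\sqrt k}\ \mbox{ for }
i=1,\ldots,k\right\}.$$
Let $y\in X\setminus\{c\}$, and let $y_j$ be its last nonzero
coordinate. Then $y$ was a candidate for $x_j$, so $|y|\geq\lambda_j$.
For $z\in B_c$ we get
$$\langle z,y\rangle\leq (z_1^2+\cdots+z_j^2)^{1/2}\,|y|
<\frac{\lambda_j|y|}{2}\leq\frac{|y|^2}{2},$$
that is, $|z|<|z-y|$. Thus every point of $B_c$ is strictly closer to
$c$ than to any other point of $X$, and the boxes $B_c$, $c\in X$, are
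pairwise disjoint. Their volumes are $k^{-k/2}w(c)$, and they all lie in
one ball of radius $2L$ in $F$.
\end{proof}

The next lemma says that all hyperplanes become sparse once we set aside
a few hyperplanes through each point.

\begin{lemma}\label{lem:inc}
Let $0<\ell\leq L$. One can assign to each $c\in P$ a set $\HH(c)$ of
hyperplanes through $c$ so that
\begin{itemize}
\item[\rm(i)] $|\HH(c)|=O(\ell^d\log^{d-1}n)$ for every $c\in P$;
\item[\rm(ii)] every hyperplane $H$ contains $O(L^{d-1}/\ell)$ points
$c\in P$ with $H\notin\HH(c)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\HH(c)$ consist of the hyperplanes spanned by $c$ and points
$x_1,\ldots,x_{d-1}\in P$ with $\prod_i|x_i-c|\leq\ell$. Each such tuple
satisfies $\ell^d\prod_i|x_i-c|^{-d}\geq 1$. Summing over all tuples
gives
$$|\HH(c)|\leq\ell^d\Bigg(\sum_{x\in P\setminus\{c\}}|x-c|^{-d}\Bigg)^{d-1}.$$
By (A), each of the $O(\log n)$ ranges $2^i\leq|x-c|<2^{i+1}$
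contributes $O(1)$ to the inner sum. This proves~(i).

If $P\cap H$ spans $H$, apply Lemma~\ref{lem:box} to $X=P\cap H$. Every
$c\in X$ with $H\notin\HH(c)$ has $w(c)>\ell$, so there are
$O(L^{d-1}/\ell)$ such points. Otherwise $P\cap H$ lies in a
$(d-2)$-flat, and by (A) it has only $O(L^{d-2})=O(L^{d-1}/\ell)$ points
in all. This proves~(ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}\label{sec:proof}}

Let $t$ be the largest number of distinct distances from a point of $P$
to the others. Define $r>0$ by
$$r^{d-1}=\gamma t/L,$$
where $\gamma$ is a large constant. If $r>L$, then
$t>L^d/\gamma=\Omega(n)$ and we are done, so assume $r\leq L$. We count
in two ways the set
$$T=\{(p,q,c)\in P^3:\ 0<|p-q|\leq r,\ \ |p-c|=|q-c|\}.$$

{\bf Lower bound.} Fix $c\in P$. The other points of $P$ lie on at most
$t$ spheres centered at $c$. Call $p\in P\setminus\{c\}$ {\em isolated}
if there is no $q$ with $(p,q,c)\in T$. The balls of radius $r/2$ around
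the isolated points on one sphere are disjoint, and they lie in a shell
of volume $O(rL^{d-1})$. So the total number of isolated points is
$O(t(L/r)^{d-1})=O(L^d/\gamma)$. We fix $\gamma$ so large that this is
at most $|P|/2$. Then $|T|\geq|P|(|P|/2-1)=\Omega(n^2)$. In particular
$T$ is nonempty, so $r\geq 1$.

\smallskip

{\bf Upper bound.} Apply Lemma~\ref{lem:inc} with
$\ell=(r/\log n)^{(d-1)/(d+1)}\leq L$. Write $H_{pq}$ for the bisector
hyperplane of $p$ and $q$. It contains $c$ whenever $(p,q,c)\in T$.

To count the triples with $H_{pq}\in\HH(c)$, choose $c$, then the
hyperplane, and then $p$, which lies within distance $r$ of it. The
point $q$ is the mirror image of $p$. By (i) and (B), the number of
these triples is
\begin{equation}\label{eq:in}
O\left(n\cdot\ell^d\log^{d-1}n\cdot rL^{d-1}\right).
\end{equation}
To count the triples with $H_{pq}\notin\HH(c)$, choose $p$, then $q$,
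and then $c$. By (A) and (ii), their number is
\begin{equation}\label{eq:out}
O\left(n\cdot r^d\cdot L^{d-1}/\ell\right).
\end{equation}

Our choice of $\ell$ makes (\ref{eq:in}) and (\ref{eq:out}) equal.
Comparing them with $|T|=\Omega(nL^d)$ gives $L=O(r^d/\ell)$, that is,
$$L^{d+1}=O\left(r^{d^2+1}\log^{d-1}n\right).$$
Therefore
$$t=\frac{Lr^{d-1}}{\gamma}
=\Omega\left(L^{\frac{2d^2}{d^2+1}}\log^{-\frac{(d-1)^2}{d^2+1}}n\right).$$
Since $L^d=\Theta(n)$, this is the bound in Theorem~\ref{thm:main}.
\qed

\section{Proof of Theorem~\ref{thm:3D}\label{sec:3D}}

Let $d=3$, and keep the notation $P$, $L$, $t$, and $H_{pq}$. We use an
idea from~\cite{ST01,ST}: the three bisectors of a triangle restrict the
position of its vertices. We apply it both to single triangles and to
pairs of triangles with a common side.

For $1\leq r\leq L$, partition $\R^3$ into a grid of half-open cubes of
diameter $r$, called {\em $r$-cells}. By a volume comparison, a plane or
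a sphere of radius at most $L$ meets $O((L/r)^2)$ of the $r$-cells that
contain points of $P$. An {\em $r$-patch around $c$} is the intersection
of an $r$-cell with a sphere centered at $c$. Put $b_1=29/12$ and
$b_2=12/5$.

\begin{lemma}\label{lem:patch}
Let $j\in\{1,2\}$ and $1\leq r\leq L$. There are sets $D(c)\subset P$,
$c\in P$, with
$$\sum_{c\in P}|D(c)|=O\left(nL^2r^{b_j}\sqrt{\log n}\right),$$
such that in each $r$-patch around $c$ the points of $P\setminus D(c)$
lie in a $j$-flat.
\end{lemma}

\begin{proof}
Put $a=(j+1)/(2j+1)$, so that $b_j=(9+a)/4$. Apply Lemma~\ref{lem:inc}
with $\ell=r^{(3-a)/4}/\sqrt{\log n}\leq L$. For each $c$, we form
$D(c)$ by deleting points of $P$ in two rounds.

In the first round, delete every $p$ that shares a patch around $c$ with
another point $q\in P$ such that $H_{pq}\notin\HH(c)$. The count that
gave (\ref{eq:out}) shows that there are $O(nL^2r^3/\ell)$ such
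deletions in total over all $c$. Now any two surviving points of a patch
have their bisector in $\HH(c)$.

In the second round, empty every patch whose survivors do not lie in a
$j$-flat. Suppose that $p$ is deleted in this round, and let $Q$ be its
cell. Choose survivors $q,u_1,\ldots,u_j$ of the first round in the same
patch so that $p,q,u_1,\ldots,u_j$ are affinely independent. The $2j+1$
planes
$$H_{pq},\qquad H_{qu_i},\quad H_{u_ip}\qquad(1\leq i\leq j)$$
belong to $\HH(c)$, and they meet $Q$ because $Q$ is convex. We claim
that this list of planes determines a $(3-j)$-flat containing $p$.

Reflect successively in $H_{pq}$, $H_{qu_i}$, and $H_{u_ip}$. The
resulting isometry fixes $p$. It also fixes each point of the axis $A_i$
of the circle through $p,q,u_i$, since $A_i$ lies in all three planes.
As it reverses orientation and $p\notin A_i$, its set of fixed points is
exactly the plane $F_i$ spanned by $p$ and $A_i$. This proves the claim
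for $j=1$. For $j=2$, we have $A_1\neq A_2$, since otherwise
$p,q,u_1,u_2$ would lie in one plane perpendicular to this axis. Also
$F_i\cap H_{pq}=A_i$, because $p\notin H_{pq}$. So $F_1\neq F_2$, and
$F_1\cap F_2$ is the required line.

Suppose that $M$ planes of $\HH(c)$ meet $Q$. By the claim and (A), the
number of points of $Q$ deleted in the second round is
$$O\left(\min\{M^{2j+1}r^{3-j},\,r^3\}\right)=O(Mr^{2+a}),$$
where we bounded the minimum by the geometric mean with weights
$1/(2j+1)$ and $2j/(2j+1)$. The sum of $M$ over the cells containing
points of $P$ is $O(|\HH(c)|(L/r)^2)$. By~(i), the two rounds together
give
$$\sum_{c\in P}|D(c)|
=O\left(nL^2\left(r^3/\ell+\ell^3r^a\log^2n\right)\right).$$
Both terms in the inner parentheses equal $r^{b_j}\sqrt{\log n}$.
\end{proof}

For $j=1,2$, apply Lemma~\ref{lem:patch} with
$$r=r_j=\left(\varepsilon L/\sqrt{\log n}\right)^{1/b_j},$$
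and call the resulting sets $D_j(c)$. Here $\varepsilon>0$ is a small
constant, and $1\leq r_1\leq r_2\leq L$ for large $n$. The total size of
all these sets is $O(\varepsilon nL^3)$, which is at most $|P|^2/2$ if
$\varepsilon$ is small enough. Hence for some $c\in P$ the set
$$P'=P\setminus\left(D_1(c)\cup D_2(c)\cup\{c\}\right)$$
has at least $|P|/2-1=\Omega(L^3)$ points.

The set $P'$ is covered by $O(t(L/r_2)^2)$ $r_2$-patches around $c$. In
each of them, the points of $P'$ are coplanar and lie on a sphere, so
they lie on a circular arc of length $O(r_2)$. This arc meets
$O(r_2/r_1)$ $r_1$-cells. In each such cell, the points of $P'$ on the
sphere are collinear, so there are at most two. It follows that
$$L^3=O\left(t\cdot\frac{L^2}{r_2^2}\cdot\frac{r_2}{r_1}\right),$$
or $t=\Omega(Lr_1r_2)$. Finally, $1/b_1+1/b_2=289/348<1$, and so
$$t=\Omega\left(L^{\frac{637}{348}}\big/\sqrt{\log n}\right)
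=\Omega\left(n^{\frac{637}{1044}}\big/\sqrt{\log n}\right),$$
which proves Theorem~\ref{thm:3D}.
\qed

\end{document}
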